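\documentclass[3p,onecolumn]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\DeclareMathOperator{\RUCB}{RUCB}

\begin{document}

\begin{frontmatter}

\title{On coboundaries and pre-syndetic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pestov and Schneider have shown that skew-amenability passes from a topological group to each of its pre-syndetic subgroups. We give a short proof of their theorem in its full generality. By Dixmier's criterion, a subgroup that is not skew-amenable carries a coboundary bounded below by a positive constant. Once extended to the ambient group, this coboundary supplies its own cut-off function, and finitely many left translates of the product of the two add up to a coboundary bounded below by a positive constant on the whole group.
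\end{abstract}

\end{frontmatter}

\section{Introduction}

Let us first recall the notions involved. A bounded real-valued function $f$ on a topological group $G$ is \emph{right uniformly continuous} if each $\epsilon>0$ admits an identity neighbourhood $V$ such that
\begin{equation}\label{eq:ruc}
  \lvert f(vx)-f(x)\rvert \, \leq \, \epsilon \qquad (v\in V,\ x\in G).
\end{equation}
The space of these functions is denoted by $\RUCB(G)$, and a \emph{mean} on it is a positive linear functional sending $1$ to $1$. The group $G$ is \emph{amenable} if some mean on $\RUCB(G)$ is invariant under left translations, and \emph{skew-amenable} \cite{P20,JS} if some mean on $\RUCB(G)$ is invariant under right translations.

The two properties agree for locally compact groups (\cite{greenleaf}, Thm.~2.2.1). As one sees by composing functions with $x\mapsto x^{-1}$, they also agree for SIN groups, that is, groups having equal left and right uniformities. In general neither implies the other, see \cite{P20} and \cite{O}. Nor is either of them inherited by closed subgroups: Carderi and Thom \cite{CT} have found an amenable SIN group with a discrete non-abelian free subgroup. This lends interest to the following result, which Alekseev, Schmidt and Thom \cite{AST} have applied to unitary groups of $C^{\ast}$-algebras.

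\begin{corollary}[\cite{PS}, Cor.~1.2]\label{c:sin}
If $H$ is a subgroup of an amenable SIN group $G$ and the space $G/H$ is compact, then $H$ is amenable.
\end{corollary}

Here and below, subgroups carry the relative topology and need not be closed. Following Basso and Zucker (\cite{BZ}, Def.~8.1), call a subgroup $H\leq G$ \emph{pre-syndetic} if to each identity neighbourhood $U$ of $G$ there corresponds a finite set $E\subseteq G$ with $EUH=G$. Co-compact subgroups have this property, because the images of the sets $gU$ $(g\in G)$ form an open cover of $G/H$ when $U$ is open. Since subgroups of SIN groups are SIN, the corollary is a special case of the main theorem of Pestov and Schneider.

\begin{theorem}[\cite{PS}, Thm.~1.4]\label{th:main}
Let $G$ be a skew-amenable topological group and let $H\leq G$ be pre-syndetic. Then $H$ is skew-amenable.
\end{theorem}

The case of co-compact normal subgroups goes back to Pestov (\cite{P20}, Thm.~12), and a different sufficient condition, that of being skew-well placed, was later studied in \cite{AAST}. The only proof of Theorem~\ref{th:main} known to us is the original one, which constructs a mean on $\RUCB(H)$. With each continuous right-invariant bounded pseudometric and each scale, it associates a cut-off function concentrated near $H$, an invariant mean on $\RUCB(G)$ not vanishing on that function, and an equivariant Lipschitz extension operator. The operators are not linear, so a series of estimates is needed to show that they are nearly linear close to $H$. The desired mean is then obtained by normalising and passing to a limit along an ultrafilter.

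In Section~\ref{s:proof} we transfer, instead, the \emph{obstruction} to the existence of a mean, from $H$ up to $G$. This obstruction is a single inequality involving finitely many functions. These may be extended to $G$ in any way at all, so no extension operator is required. Moreover, if $u$ is the extended left-hand side of the inequality, then the positive part of $x\mapsto\inf_{h\in H}u(xh)$ is a suitable cut-off function. Consequently the pseudometrics, the error estimates, the normalisation and the ultralimit all drop out.

Two classical tools are used: the Hahn--Banach theorem, in the form of Dixmier's criterion \cite{dixmier}, and Kat\v{e}tov's extension theorem \cite{katetov}, which is also the starting point in \cite{PS}. The idea of multiplying by a right $H$-invariant cut-off function, and of applying the covering $G=EUH$ to its left translates, is due to Pestov and Schneider (\cite{PS}, Lemma~2.4 and Thm.~2.5). What appears to be new is the dual form of the argument, together with the above choice of the cut-off function. Section~\ref{s:remarks} contains two closing comments.

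\section{Skew-amenability of pre-syndetic subgroups}
\label{s:proof}

We write $\lambda_{g}(x)\defeq gx$ and $\rho_{g}(x)\defeq xg$. By a \emph{coboundary} on a topological group $G$ we mean a finite sum
\[
  \sum\nolimits_{i=1}^{n}\left(f_{i}-f_{i}\circ\rho_{g_{i}}\right) \qquad (f_{i}\in\RUCB(G),\ g_{i}\in G).
\]
Coboundaries form a vector space, and a mean is right-invariant exactly when it vanishes on this space.

\begin{remark}\label{r:standard}
Let $G$ be a topological group and let $H\leq G$.
\begin{itemize}
\item[$(1)$] $\RUCB(G)$ is an algebra of continuous functions, stable under translations on both sides: if $V$ satisfies \eqref{eq:ruc} for $f$, then $V$ does so for $f\circ\rho_{g}$, and $g^{-1}Vg$ does so for $f\circ\lambda_{g}$.
\item[$(2)$] Kat\v{e}tov's theorem (\cite{katetov}; see also \cite{pachl}, Thm.~2.22) states that a bounded uniformly continuous real-valued function on a subspace of a uniform space has a bounded uniformly continuous extension to the whole space.\footnote{No separation axiom is needed, as one may pass to the Hausdorff quotients of the space and of the subspace.} The right uniformity of $H$ is induced by that of $G$, so each member of $\RUCB(H)$ extends to a member of $\RUCB(G)$.
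\end{itemize}
\end{remark}

The next lemma is Dixmier's criterion, and we include its usual proof.

\begin{lemma}[cf.~\cite{dixmier}]\label{l:dixmier}
If a topological group $H$ is not skew-amenable, then some coboundary $u$ on $H$ satisfies $u\geq 2$.
\end{lemma}

\begin{proof}
Suppose there is no such coboundary. Then $\sup u\geq 0$ for every coboundary $u$, since otherwise a negative multiple of $u$ would be at least $2$ everywhere. By the Hahn--Banach theorem, the zero functional on the space of coboundaries extends to a linear functional $\nu$ on $\RUCB(H)$ dominated by the sublinear functional $f\mapsto\sup f$. Applying this bound to $\pm f$ gives $\inf f\leq\nu(f)\leq\sup f$. Thus $\nu$ is a mean vanishing on coboundaries, and $H$ is skew-amenable.
\end{proof}

We can now prove Theorem~\ref{th:main}, stated in contrapositive form.

\begin{theorem}\label{th:again}
If a topological group $G$ has a pre-syndetic subgroup $H$ that is not skew-amenable, then $G$ is not skew-amenable.
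\end{theorem}

\begin{proof}
By Lemma~\ref{l:dixmier} and Remark~\ref{r:standard}(2), there are $f_{1},\dots,f_{n}\in\RUCB(G)$ and $h_{1},\dots,h_{n}\in H$ such that
\[
  u \, \defeq \, \sum\nolimits_{i=1}^{n}\left(f_{i}-f_{i}\circ\rho_{h_{i}}\right) \, \in \, \RUCB(G)
\]
is at least $2$ on $H$. Define
\[
  \chi(x) \, \defeq \, \max\left\{0,\ \inf\nolimits_{h\in H}u(xh)\right\} \qquad (x\in G).
\]
Then $\chi\in\RUCB(G)$: it is bounded, and a neighbourhood $V$ satisfying \eqref{eq:ruc} for $u$ does so for all $u\circ\rho_{h}$ at once, hence for their infimum and for its positive part. Clearly $\chi(e)\geq 2$ and $\chi\circ\rho_{h}=\chi$ for all $h\in H$. Furthermore, $u(x)\geq\chi(x)$ whenever $\chi(x)>0$, so that $\chi u\geq\chi^{2}$ on all of $G$.

The set $U\defeq\{x\in G\mid\chi(x)>1\}$ is an open identity neighbourhood with $UH=U$. As $H$ is pre-syndetic, $G=EU$ for some finite $E\subseteq G$. Since $\chi u\geq 0$ on $G$ and $\chi u\geq 1$ on $U$, it follows that
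\[
  w \, \defeq \, \sum\nolimits_{g\in E}(\chi u)\circ\lambda_{g^{-1}} \, \geq \, 1 \quad\text{on } G.
\]
On the other hand, $\chi$ is invariant under each $\rho_{h_{i}}$, and left translations commute with right ones, whence
\begin{equation}\label{eq:w}
  w \, = \, \sum\nolimits_{i=1}^{n}\left(F_{i}-F_{i}\circ\rho_{h_{i}}\right),
  \qquad\text{where}\quad
  F_{i} \, \defeq \, \sum\nolimits_{g\in E}(\chi f_{i})\circ\lambda_{g^{-1}} \, \in \, \RUCB(G).
\end{equation}
A right-invariant mean $\mu$ on $\RUCB(G)$ would therefore satisfy $0=\mu(w)\geq 1$, which is absurd.
\end{proof}

\section{A remark and a question}
\label{s:remarks}

\begin{enumerate}
\item[(1)] Only right translations by elements of $H$ occur in \eqref{eq:w}. Hence a pre-syndetic subgroup $H$ of an arbitrary topological group $G$ is skew-amenable as soon as some mean on $\RUCB(G)$ is invariant under right translations by $H$. (This can also be extracted from the proof in \cite{PS}.) The converse holds as well: if $\nu$ is a right-invariant mean on $\RUCB(H)$, then $f\mapsto\nu(f\vert_{H})$ is such a mean.

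\item[(2)] Pestov and Schneider ask whether ordinary amenability is also inherited by pre-syndetic subgroups (\cite{PS}, Sect.~5, question~(4)). The argument above does not decide this. With left translations in place of right ones, the cut-off function would be built from $x\mapsto\inf_{h\in H}u(hx)$, and the proof of its right uniform continuity breaks down: $hvx=(hvh^{-1})hx$, and the conjugates $hvh^{-1}$ $(h\in H)$ need not stay close to the identity when $v$ does.
\end{enumerate}

\end{document}
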